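\documentclass[a4paper,twoside,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand\mytop[2]{\genfrac{}{}{0pt}{}{#1}{#2}}
\def\e{{\rm e}}
\def\im{{\rm i}}
\def\id{\,{\rm d}}
\def\eps{\epsilon}
\def\bigO{{\mathcal O}}
\def\R{{\mathbb R}}
\def\erfc{\operatorname{erfc}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\title{Smoothing of the higher-order Stokes phenomenon at every level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berry's error function law for the Stokes phenomenon is a property of the first hyperterminant. Howls, King, Nemes and Olde Daalhuis found the corresponding law for the second hyperterminant, and suggested that it begins an infinite hierarchy. We establish this hierarchy. For every $n$ we expand the $n$th hyperterminant to all orders, uniformly through any coincidence of Stokes and higher-order Stokes lines. The moduli of the singulants and the ratios of the truncation indices are unrestricted. The smoothing function is the probability that a Brownian path has prescribed signs at $n$ prescribed times. For real indices we also prove an error bound with numerical constants, valid at all levels at once. As applications, we identify the multipliers on a Stokes line with the weights of \'Ecalle's Brownian average, and describe the smoothing of late coefficients by a Brownian bridge.
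\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When an asymptotic series is truncated near its least term, the exponential born on a Stokes line appears gradually, with an error function as its multiplier. This was discovered by Berry \cite{Berry}. Its rigorous form is the uniform asymptotics of the incomplete gamma function \cite{Olver,Temme}, which is the first of the hyperterminants $F^{(n)}$ used in hyperasymptotics \cite{BH,OD98a,OD98b}.

With three or more exponentials the Stokes constants can themselves jump \cite{BNR,CM,HLO}. This higher-order Stokes phenomenon is carried by the $F^{(n)}$ with $n\ge2$. Nemes \cite{Nemes} smoothed it at every level when all the singulants are equal. In that case an exact identity reduces the problem to level one, and the multipliers are polynomials in error functions. Shelton, Crew and Trinh \cite{SCT} gave a formal treatment of its effect on late terms.

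Unequal singulants were treated by Howls, King, Nemes and Olde Daalhuis \cite{HKNO}, whose paper is the closest to this one. Their main result, Theorem 9.3, is a two-term approximation of $F^{(2)}$ by a Gaussian convolution of an error function. (We use the numbering of the arXiv version.) They expected a hierarchy of such functions for $n\ge3$, and asked whether their arctangent formula for the multiplier on a Stokes line is related to median summation. Recent work describes the discontinuous switching among four or more exponentials \cite{SCL} and uses the first two levels numerically \cite{CF}. We know of no smoothing result for unequal singulants beyond level two.

In this paper we improve \cite[Theorem 9.3]{HKNO} in four respects.
\begin{enumerate}
\item The level $n$ is arbitrary.
\item The expansion is to all orders, with a uniform remainder estimate.
\item The singulants $\sigma_j$ and the ratios $\sigma_jz/N_j$ and $N_j/N_k$ need not be bounded, and the range of phases contains that of \cite{HKNO}.
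\item For real $N_j$ there is a bound with numerical constants and explicit dependence on $n$.
\end{enumerate}
The uniformity is new even for $n=2$. We show in Appendix \ref{appB} that the remainder estimate of \cite[Theorem 9.3]{HKNO} fails in part of its stated range, away from the transition region.

Several ingredients come from elsewhere. The connection formulae for hyperterminants are classical \cite{OD98b,HLO}. The smoothing functions are Gaussian orthant integrals, equivalent to the generalised error functions of Alexandrov, Banerjee, Manschot and Pioline \cite{ABMP} and Nazaroglu \cite{Naz}. Our sum over subsets is modelled on their decomposition of these functions into complementary ones. Saddle points near intersecting poles also occur in \cite{BMP}. The numerical bound is proved by Lindeberg's device of replacing one factor at a time by a Gaussian.

The paper has three parts. The first (\S\ref{background}--\ref{summary}) gives the background and summarises the results. The second (\S\ref{app1}--\ref{app2}) contains two applications. The third (\S\ref{proofs}--\ref{discussion}) contains the precise statements, their proofs and a discussion. The main results are Theorems \ref{global}--\ref{explicit}.

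\section{Hyperterminant background}\label{background}

After $n$ re-expansions, the remainder of an asymptotic series is expressed through the functions
\begin{equation}\label{F}
F^{(n)}\left(z;\mytop{N_1+1,\ldots,N_n+1}{\sigma_1,\ldots,\sigma_n}\right)
=\int_0^{[\pi-\arg\sigma_1]}\!\!\cdots\int_0^{[\pi-\arg\sigma_n]}
\prod_{j=1}^n\frac{\e^{\sigma_j\tau_j}\tau_j^{N_j}}{\tau_{j-1}-\tau_j}\id\tau_n\cdots\id\tau_1 .
\end{equation}
Here $\tau_0=z$, $\Re N_j>0$, and $[\theta]$ stands for $\infty\e^{\im\theta}$. The singulants $\sigma_j$ are the steps in a chain of Borel-plane singularities. Up to bounded shifts, the $N_j$ are differences of truncation indices. Near a Stokes line, optimal truncation gives $N_j\approx|\sigma_jz|$.

Put $y_j=\e^{-\pi\im}\sigma_jz$, regarded as a point on the Riemann surface of the logarithm, and set $\arg y_0=0$. For $\eps\in\{\pm1\}^n$, let $F^{(n)}_\eps$ be the branch given by \eqref{F} in the region
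\begin{equation}\label{chamber}
0<\eps_j(\arg y_j-\arg y_{j-1})<2\pi,\qquad j=1,\ldots,n.
\end{equation}
The conventional branch is $\eps=(-,+,\ldots,+)$. The wall $\arg y_1=0$ is a Stokes line, and the walls $\arg y_j=\arg y_{j-1}$, $j\ge2$, are higher-order Stokes lines.

We divide by the exponential that is being switched on, and call the result the \emph{multiplier}. With $\tau_j=z\e^{u_j}$ and $u_0=0$, it is
\begin{equation}\label{S}
S_\eps(y;N)=F^{(n)}_\eps\prod_{j=1}^n\frac{\im\eps_j}{2\pi}\frac{\e^{-\sigma_jz}}{z^{N_j}}
=\int\prod_{j=1}^n\frac{\im\eps_j}{2\pi}\,\frac{\exp\left(N_ju_j-y_j(\e^{u_j}-1)\right)}{\e^{u_{j-1}-u_j}-1}\id u .
\end{equation}
In the region \eqref{chamber} the paths are the lines $\Im u_j=-\arg y_j$. By Lemma \ref{contours}, all $2^n$ multipliers continue analytically to
\[
\mathcal D=\{y:\ |\arg y_j-\arg y_k|<\pi\ \text{ for }1\le j,k\le n\}.
\]

For $K=\{k_1<\dots<k_r\}\subseteq\{1,\ldots,n\}$, put $k_{r+1}=n+1$ and
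\[
y^K_l=\sum_{k_l\le j<k_{l+1}}y_j,\qquad N^K_l=\sum_{k_l\le j<k_{l+1}}N_j,\qquad l=1,\ldots,r.
\]
We take $\arg y_l^K$ between the arguments of its summands. The connection formulae then read
\begin{equation}\label{sumrule}
\sum_{\eps:\ \eps|_K=s}S_\eps(y;N)=S_s(y^K;N^K),\qquad y\in\mathcal D,\quad s\in\{\pm1\}^K,
\end{equation}
where the multiplier of level zero is $1$. This is the rule for the marginals of a probability distribution on sign vectors. The next section identifies the limiting distribution.

\section{Summary of main results}\label{summary}

Throughout, $N_*=\min_j|N_j|$ is the large parameter, and $|\arg N_j|\le\frac\pi2-\delta$ for a fixed $\delta>0$.

\subsection{The smoothing where all the phenomena coincide}
Let $\gamma_\nu(X)=(2\pi\nu)^{-1/2}\e^{-X^2/(2\nu)}$. The smoothing function of level $n$ is
\begin{equation}\label{Psi}
\Psi_\eps(\mu;N)=\int_{\eps_1p_1>0,\ldots,\eps_np_n>0}\ \prod_{j=1}^n\gamma_{N_j}(p_j-p_{j+1}-\im\mu_j)\id p,\qquad p_{n+1}=0 .
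\end{equation}
It is entire in $\mu$. For positive $N_j$ and imaginary $\mu_j$, it is the probability that $X_j+\dots+X_n$ has sign $\eps_j$ for every $j$, where the $X_j$ are independent Gaussian variables with means $\im\mu_j$ and variances $N_j$. Levels one and two give the functions of \cite{Berry} and \cite{HKNO}; see Appendix \ref{appA}.

In the transition region $\mu_j=y_j-N_j=\bigO(|N_j|^{1/2})$, Corollary \ref{transition} gives a complete expansion that begins
\begin{equation}\label{twoterm}
S_\eps(y;N)=\Psi_\eps(\mu;N)-\frac13\bigg(\frac{\partial}{\partial\mu_n}+\sum_{j=1}^n\mu_j\frac{\partial^2}{\partial\mu_j^2}\bigg)\Psi_\eps(\mu;N)+\bigO(N_*^{-1}).
\end{equation}

\subsection{Uniform approximation covering all cases}\label{sumglobal}
Outside the transition region, each subset $K$ may contribute its own exponential. Let
\[
\phi(x)=\e^x-1-x,\qquad\beta(a)=\frac a{\e^a-1},\qquad
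\omega^K_l=\ln\frac{y^K_l}{N^K_l},\qquad a^K_l=\omega^K_l-\omega^K_{l-1},
\]
with $\omega^K_0=0$. Let $s^K_l$ be the sign of $\Im a^K_l$; either sign may be taken if $\Im a^K_l=0$.

Write $\mathbf 1_{K,s}$ for the indicator function of the set of sign vectors whose restriction to $K$ is $s$. There are unique integers $c_K$ such that
\begin{equation}\label{cK}
\mathbf 1_{\{1,\ldots,n\},\eps}=\sum_Kc_K\mathbf 1_{K,s^K}.
\end{equation}
They are found by repeated use of $\mathbf 1_{\{j\},+}+\mathbf 1_{\{j\},-}=1$. The leading order of Theorem \ref{global} is
\begin{equation}\label{leading}
S_\eps(y;N)\sim\sum_Kc_K\,\Psi_{s^K}(N^K\omega^K;N^K)\prod_{l=1}^{|K|}\beta(a^K_l)\exp\Big(N^K_l\big(\phi(\omega^K_l)-\tfrac12(\omega^K_l)^2\big)\Big),
\end{equation}
where products of vectors are taken componentwise. This holds for all $y\in\mathcal D$ with $|\arg y_j|\le\frac{3\pi}2$, whatever the moduli $|y_j|$. The $c_K$ jump when some $\Im a^K_l$ changes sign, but the sum changes only by an amount within the error term.

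\subsection{A numerical error bound}
For real $N_j\ge20$, Theorem \ref{explicit} bounds the error of a first approximation. At the centre $y=N$ of the transition it states that
\[
\left|S_\eps(N;N)-\Psi_\eps(0;N)\right|\le\exp\bigg(\frac65\sum_{j=1}^n\frac1{N_j}\bigg)\sum_{j=1}^n\frac1{\sqrt{N_j}} .
\]
The level may therefore grow with the truncation indices.

\section{Application: Multipliers on a Stokes line}\label{app1}

Fix singulants with a common argument, and truncate optimally: $N_j=|\sigma_jz|+\bigO(1)$. Let $\arg y_j=\lambda|z|^{-1/2}$ with $\lambda$ bounded, so that $\im\mu_j=-\lambda|\sigma_j||z|^{1/2}+\bigO(1)$. Put $T_j=|\sigma_j|+\dots+|\sigma_n|$, and let $W$ be a standard Brownian motion. Rescaling $p$ by $|z|^{1/2}$ in \eqref{Psi}, we obtain from \eqref{twoterm} that
\begin{equation}\label{brown}
S_\eps=\mathbb P\big(\eps_j(W(T_j)-\lambda T_j)>0\ \text{ for }j=1,\ldots,n\big)+\bigO(|z|^{-1/2}).
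\end{equation}
If all the $\eps_j$ agree, this probability is a monotone step in $\lambda$ between $0$ and $1$. Otherwise it is positive and tends to $0$ as $\lambda\to\pm\infty$. Hence the ``ghost-like'' contributions of \cite{HKNO} occur at every level $n\ge2$, on all but two of the $2^n$ branches.

On the Stokes line $\lambda=0$, the classical formulae for orthant probabilities give the values
\[
\frac14+\frac{\eps_1\eps_2}{2\pi}\arcsin\sqrt{\frac{T_2}{T_1}}\quad(n=2),\qquad
\frac18+\frac1{4\pi}\sum_{j<k}\eps_j\eps_k\arcsin\sqrt{\frac{T_k}{T_j}}\quad(n=3).
\]
Two earlier results serve as checks. For $n=2$ and $y=N$, \eqref{twoterm} becomes
\[
S_{-+}=\frac1{2\pi}\arctan\sqrt{\frac{N_1}{N_2}}-\frac{\im}{6\sqrt{2\pi}}\left(\frac1{\sqrt{N_2}}-\frac1{\sqrt{N_1+N_2}}\right)+\bigO(N_*^{-1}),
\]
which is \cite[Corollary 9.1]{HKNO} divided by $4\pi^2$. For equal singulants, Sparre Andersen's theorem \cite[Ch.~XII]{Feller} gives $4^{-n}\binom{2n}n$ when all signs agree. By subtraction, the conventional branch has the value $4^{-n}\binom{2n}n/(2n-1)$. These are the multipliers for the gamma function and its reciprocal in \cite{Nemes}.

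In \'Ecalle's theory of real resummation \cite{EM,Menous}, an average assigns a weight to each way of passing a row of singularities on the left or right. The weights of the \emph{Brownian average} are the probabilities in \eqref{brown} with $\lambda=0$, for the word $(\eps_n,\ldots,\eps_1)$ and the gaps $|\sigma_n|,\ldots,|\sigma_1|$. This bears on the question about median summation in \cite[\S10]{HKNO}. The uniform median average gives the word $(+,-)$ the weight $\frac18$ whatever the gaps, so it matches the arctangent only when $|\sigma_1|=|\sigma_2|$. The Brownian average matches the multipliers for all gaps and at all levels.

\section{Application: Late coefficient smoothing}\label{app2}

The hyperasymptotic expansion of a late coefficient involves the values of the $F^{(n)}$ at $z=0$; see \cite{OD98a} and \cite[\S8]{HKNO}. Our estimates are uniform in $|z|$, so they reach this point. Put
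\begin{equation}\label{bridgepar}
\sigma_\Sigma=\sum_j\sigma_j,\qquad N_\Sigma=\sum_jN_j,\qquad\mu_j=\frac{N_\Sigma\sigma_j}{\sigma_\Sigma}-N_j .
\end{equation}
Suppose that the $N_j$ are of comparable size, that $\mu_j=\bigO(|N_j|^{1/2})$ and that $\eps_1=-1$. Corollary \ref{bridge} shows that, away from the Stokes line and also at $z=0$,
\begin{equation}\label{ratio}
\frac{F^{(n)}_\eps\left(z;\mytop{N_1+1,\ldots,N_n+1}{\sigma_1,\ldots,\sigma_n}\right)}{F^{(1)}\left(z;\mytop{N_\Sigma+1}{\sigma_\Sigma}\right)}\prod_{j=2}^n\frac{\im\eps_j}{2\pi}=\Pi_\eps+\bigO(N_*^{-1/2}),
\end{equation}
where, with $p_1=p_{n+1}=0$,
\[
\Pi_\eps=\sqrt{2\pi N_\Sigma}\int_{\eps_2p_2>0,\ldots,\eps_np_n>0}\ \prod_{j=1}^n\gamma_{N_j}(p_j-p_{j+1}-\im\mu_j)\id p_2\cdots\id p_n .
\]
This is a sign probability for a Brownian bridge. For $n=2$ it is $\frac12\erfc\big(-\im\eps_2\mu_2\sqrt{N_\Sigma/(2N_1N_2)}\big)$, the error function law of \cite{SCT,HKNO}. If the $N_j$ are equal, $\mu=0$ and $\eps_2=\dots=\eps_n$, then $\Pi_\eps=1/n$. Indeed, almost surely exactly one cyclic shift of the increments keeps the bridge positive.

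\section{Rigorous proofs of the smoothings}\label{proofs}

\subsection{Notation}\label{notation}
We set $x_0=\omega_0=p_{n+1}=0$. For $\omega\in\mathbb C^n$, let
\[
a_j=\omega_j-\omega_{j-1},\qquad w=\prod_{j=1}^n\big(1+N_*^{1/2}|a_j|\big)^{-1}.
\]
We call $\eps$ \emph{adapted} to $\omega$ if $\eps_j\Im a_j\ge0$ for every $j$. In that case, for a Schwartz function $\Phi$ on $\R^n$, define
\begin{equation}\label{Lambda}
\Lambda[\Phi]=\int_{\eps_1p_1>0,\ldots,\eps_np_n>0}\e^{\im a\cdot p}\,\widehat\Phi(p_1-p_2,\ldots,p_n-p_{n+1})\id p,
\end{equation}
where $\widehat\Phi(X)=(2\pi)^{-n}\int\Phi(x)\e^{-\im X\cdot x}\id x$. This is continuous in $a$. We have $\int_{\eps_jp>0}\e^{\im pu}\id p=\im\eps_j/u$ when $\eps_j\Im u>0$. Hence, if all $\eps_j\Im a_j>0$,
\begin{equation}\label{Cauchy}
\Lambda[\Phi]=\int_{\R^n}\Phi(x)\prod_{j=1}^n\frac{\im\eps_j}{2\pi(a_j+x_{j-1}-x_j)}\id x .
\end{equation}

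For $\mu\in\mathbb C^n$, $|\Im a_j|<2\pi$ and $0\le t\le1$, let
\begin{equation}\label{Phit}
\Phi_t(x)=\prod_{j=1}^n\exp\left(-(N_j+t\mu_j)\frac{\phi(tx_j)}{t^2}-\mu_jx_j\right)\frac{\beta(a_j+tx_{j-1}-tx_j)}{\beta(a_j)} .
\end{equation}
At $t=0$ this is the Gaussian $G(x)=\exp\big(-\sum_j(\frac12N_jx_j^2+\mu_jx_j)\big)$. The coefficient of $t^k$ in its Taylor series is $Q_kG$, where $Q_k$ is a polynomial in $x$ of degree at most $3k$. In particular $Q_0=1$ and
\begin{equation}\label{Q1}
Q_1=\sum_{j=1}^n\left(\frac{\beta'(a_j)}{\beta(a_j)}(x_{j-1}-x_j)-\tfrac16N_jx_j^3-\tfrac12\mu_jx_j^2\right).
\end{equation}
The terms of our expansions are $A_k=\Lambda[Q_kG]$. We have $\widehat G(X)=\prod_j\gamma_{N_j}(X_j-\im\mu_j)$ and $a\cdot p=\sum_j\omega_j(p_j-p_{j+1})$. Completing the square therefore gives
\begin{equation}\label{A0}
A_0=\exp\Big(-\sum_j\big(\mu_j\omega_j+\tfrac12N_j\omega_j^2\big)\Big)\Psi_\eps(\mu+N\omega;N),\qquad
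\Lambda[x^\kappa G]=(-\partial_\mu)^\kappa A_0 .
\end{equation}
Thus each $A_k$ is an explicit finite combination of $\Psi_\eps$ and its derivatives.

Finally, when $y_j=(N_j+\mu_j)\e^{\omega_j}$, we put
\[
E=\exp\sum_{j=1}^n(y_j-N_j-\mu_j-N_j\omega_j),\qquad P=E\prod_{j=1}^n\beta(a_j).
\]
For $\mu=0$ this gives $E=\exp\sum_jN_j\phi(\omega_j)$. A superscript $K$ means that a quantity is formed at level $|K|$ from $y^K$, $N^K$, $\omega^K$, the signs $s^K$ and $\mu=0$.

\subsection{Continuation and connection formulae}
We call $(\vartheta,\eta_1,\ldots,\eta_n)\in\R^{n+1}$ \emph{admissible} for $y$ and $\eps$ if, with $\eta_0=0$,
\[
|\arg y_j-\vartheta+\eta_j|<\tfrac\pi2,\qquad0<\eps_j(\eta_{j-1}-\eta_j)<2\pi,\qquad j=1,\ldots,n .
\]
Let $\mathcal C_j$ be the path $x+\im\eta_j-\im\vartheta\min(\max(x,0),1)$, $x\in\R$.

\begin{lemma}\label{contours}
Let $\Re N_j>0$. Then $S_\eps$ continues analytically to the set of all $y$ that have admissible data, and is given there by \eqref{S} with $u_j\in\mathcal C_j$. This set contains $\mathcal D$, and \eqref{sumrule} holds.
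\end{lemma}

\begin{proof}
The paths are vertical translates of one Lipschitz graph through $u_0=0$. Hence $u_{j-1}-u_j$ stays at a positive distance from $2\pi\im\mathbb Z$, and the denominators in \eqref{S} are bounded away from zero. The numerators decay exponentially at both ends of the paths. So the integral converges absolutely and is analytic in $y$. By Cauchy's theorem, applied to one path at a time, it is unchanged by small changes of the data.

The admissibility conditions define an open convex set in the variables $(\arg y,\vartheta,\eta)$. The integral therefore defines a single analytic function of $y$ on a connected set. The data $\vartheta=0$, $\eta_j=-\arg y_j$ show that it equals $S_\eps$ in the region \eqref{chamber}. For $y\in\mathcal D$, choose $\vartheta$ with $|\arg y_j-\vartheta|<\frac\pi2$ for all $j$, and take the $\eta_j$ small.

It suffices to prove \eqref{sumrule} when $K$ omits a single index $j$, and then to iterate. For the two branches $\eps_j=\pm1$ we may use the same small $\eta_k$ for $k\ne j$, and $\eta_j=\eta_{j-1}\mp\eta$ with $\eta>0$ smaller than all the other gaps. The sum of the two $u_j$-integrals is then $\im/(2\pi)$ times an integral in the positive sense around the pole $u_j=u_{j-1}$. There $(\e^{u_{j-1}-u_j}-1)^{-1}$ has residue $-1$. The effect is to delete the $j$th denominator with its constant and to set $u_j=u_{j-1}$. For $j\ge2$ this merges two numerators into one, with parameters $y_{j-1}+y_j$ and $N_{j-1}+N_j$. For $j=1$ the first numerator becomes $1$.
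\end{proof}

\subsection{The full uniform expansion}
The main result is Theorem \ref{global}. We deduce it from Theorem \ref{local}, which treats one exponential at a time.

\begin{theorem}\label{global}
Fix $n\ge1$, $m\ge0$ and $0<\delta<\frac\pi2$. Let $|\arg N_j|\le\frac\pi2-\delta$, and let $y\in\mathcal D$ satisfy $|\arg y_j|\le\frac{3\pi}2$ for all $j$. For any $\eps\in\{\pm1\}^n$, with the integers $c_K$ of \eqref{cK},
\begin{equation}\label{main}
S_\eps(y;N)=c_\emptyset+\sum_{K\ne\emptyset}c_KP^K\sum_{k=0}^{m-1}A^K_k
+\bigO\bigg(N_*^{-m/2}\sum_{K\ne\emptyset}\left|c_KP^K\right|w^K\bigg)
\end{equation}
as $N_*\to\infty$. Moreover $A_k^K=\bigO(w^KN_*^{-k/2})$ for $k\le m$. The implied constants, and the lower bound required of $N_*$, depend only on $n$, $m$ and $\delta$.
\end{theorem}

The phase conditions of \cite[Theorem 9.3]{HKNO} force the two singulants to differ in argument by at most $\pi-2\delta$, and force $-\frac{3\pi}2<\arg y_j<\frac\pi2$. They are therefore contained in ours.

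\begin{theorem}\label{local}
Fix $n$, $m$, $\delta$ as above and $L\ge0$. Let $y_j=(N_j+\mu_j)\e^{\omega_j}$, with the principal argument of $N_j+\mu_j$, where
\[
|\arg N_j|\le\tfrac\pi2-\delta,\qquad|\mu_j|\le L|N_j|^{1/2},\qquad0\le\eps_j\Im a_j\le2\pi-\delta .
\]
Then, as $N_*\to\infty$,
\begin{equation}\label{localexp}
S_\eps(y;N)=P\bigg(\sum_{k=0}^{m-1}A_k+\bigO\big(wN_*^{-m/2}\big)\bigg),
\end{equation}
and $A_k=\bigO(wN_*^{-k/2})$ for $k\le m$. The implied constants, and the lower bound required of $N_*$, depend only on $n$, $m$, $\delta$ and $L$.
\end{theorem}

Theorem \ref{local} does not require $y\in\mathcal D$. For positive $N_j$ it covers \eqref{F} for singulants in arbitrary directions. Indeed, changing $\arg\sigma_j$ by $2\pi$ only multiplies that integral by a constant, so we can arrange that $|\Im a_j|\le\pi$.

The factor $w$ is sharp. Let the $N_j$ be positive and comparable, let $\mu=0$, and let the $a_j$ be imaginary. Then the integrand of $A_0$ in \eqref{Lambda} is positive. Restricting it to $|p_j|<N_*^{1/2}/(1+N_*^{1/2}|a_j|)$ shows that $A_0$ is at least a constant times $w$. In this case the error in \eqref{localexp} is a relative error $\bigO(N_*^{-m/2})$.

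\begin{corollary}\label{transition}
Let $|\arg N_j|\le\frac\pi2-\delta$ and $|\arg y_j|<\frac\pi2$, and let $\mu=y-N$ satisfy $|\mu_j|\le L|N_j|^{1/2}$. For every $\eps$ and $m$ we have $S_\eps=\sum_{k<m}A_k+\bigO(N_*^{-m/2})$, where the $A_k$ are formed with $\omega=0$. In particular, \eqref{twoterm} holds.
\end{corollary}

\begin{corollary}\label{bridge}
Let $y\in\mathcal D$ and $\eps_1=-1$. With the notation \eqref{bridgepar}, suppose that $|\arg N_j|\le\frac\pi2-\delta$, $|N_j|\le LN_*$ and $|\mu_j|\le L|N_j|^{1/2}$. Then \eqref{ratio} holds uniformly for all $z$ such that $\Omega=\ln(\e^{-\pi\im}\sigma_\Sigma z/N_\Sigma)$ satisfies $|\Omega|\ge\delta$ and $-2\pi+\delta\le\Im\Omega\le0$. It also holds at $z=0$.
\end{corollary}

The proofs rest on two lemmas. The first deals with the poles and the second with the saddle point. In both we write
\[
h=N_*^{-1/2},\qquad h_j=|N_j|^{-1/2}\le h,\qquad x_j=h_j\xi_j,\qquad|\xi|=\sum_j|\xi_j|,\qquad h_0\xi_0=0 .
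\]

\begin{lemma}\label{poles}
Let $\eps$ be adapted to $\omega$. Let $\Phi$ be a Schwartz function with $|\partial_\xi^\kappa\Phi|\le\e^{-c|\xi|}$ for $|\kappa|\le n+1$, where $c>0$. Then $|\Lambda[\Phi]|\le Cw$, where $C$ depends only on $n$ and $c$.
\end{lemma}

\begin{proof}
For a Schwartz function $f$ of one variable and $\eps_j\Im a_j\ge0$, integration by parts gives
\[
\im a_j\int_{\eps_jp>0}f(p)\e^{\im a_jp}\id p=\int_{\eps_jp>0}f'(p)\big(1-\e^{\im a_jp}\big)\id p,
\]
and $|\e^{\im a_jp}|\le1$ on the range of integration. Apply this in \eqref{Lambda} to the variables $p_j$ with $j$ in a set $I\subseteq\{1,\ldots,n\}$. Differentiation in $p_j$ corresponds to multiplying $\Phi$ by $-\im(x_j-x_{j-1})$, and the map $p\mapsto(p_j-p_{j+1})_j$ has Jacobian $1$. Hence
\begin{equation}\label{polebound}
|\Lambda[\Phi]|\prod_{j\in I}\frac{|a_j|}h\le2^{|I|}\big\|\widehat{\Phi_I}\big\|_{L^1},\qquad
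\Phi_I=\Phi\prod_{j\in I}\frac{h_j\xi_j-h_{j-1}\xi_{j-1}}h .
\end{equation}
The $L^1$ norm of a Fourier transform is unchanged when the variables are rescaled, so we may compute it in the variables $\xi$. It is then at most a constant times $\sum_{|\kappa|\le n+1}\int|\partial_\xi^\kappa\Phi_I|\id\xi$. This sum is bounded because $h_j/h\le1$. Summing \eqref{polebound} over all $I$ gives the result.
\end{proof}

\begin{lemma}\label{saddle}
Under the hypotheses of Theorem \ref{local} there is $c>0$ such that, for $h$ sufficiently small and all $k$ and $\kappa$,
\[
\big|\partial_t^k\partial_\xi^\kappa\Phi_t\big|\le Ch^k\e^{-c|\xi|},\qquad0\le t\le1,\quad\xi\in\R^n .
\]
Here $c$ and the bound on $h$ depend only on $n,\delta,L$, and $C$ depends in addition on $k,\kappa$.
\end{lemma}

\begin{proof}
Let $\chi(x)=\phi(x)/x^2=\int_0^1(1-s)\e^{sx}\id s$. For real $x$ and all $k\ge0$,
\begin{equation}\label{chi}
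0<\chi^{(k)}(x)\le\chi(x),\qquad\chi(x)\ge\frac1{2+|x|}.
\end{equation}
The last inequality is clear for $x\ge0$. For $x=-u<0$ it is equivalent to $(2+u)\e^{-u}+u-2\ge0$, and this function vanishes at $0$ and is increasing.

The function $\beta$ is analytic and has no zeros in the strip $|\Im a|<2\pi$. Let $b=\ln\beta$. Then $b'(a)=a^{-1}-(1-\e^{-a})^{-1}$ is bounded for $|\Im a|\le2\pi-\frac12\delta$. By Cauchy's inequalities, every derivative of $b$ of positive order is bounded for $|\Im a|\le2\pi-\delta$.

Put $\theta_j=\arg N_j$ and $\lambda_j=h_j\mu_j$, so that $|\lambda_j|\le L$. Then $\Phi_t=\e^\Theta$, where
\[
\Theta=\sum_{j=1}^n\Big(-\big(\e^{\im\theta_j}+th_j\lambda_j\big)\xi_j^2\chi(th_j\xi_j)-\lambda_j\xi_j+b(a_j+th_{j-1}\xi_{j-1}-th_j\xi_j)-b(a_j)\Big).
\]
Let $U=\sum_j\xi_j^2\chi(th_j\xi_j)$. If $h\le1$ and $hL\le\frac12\sin\delta$, then
\[
\Re\Theta\le-\tfrac12U\sin\delta+C_1|\xi|,\qquad C_1=L+2\sup|b'| .
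\]
Choose $D\ge\max(1,4C_1/\sin\delta)$, and suppose also that $h\le1/(2D)$. By \eqref{chi}, the $j$th term of $U$ is at least $D|\xi_j|$ when $|\xi_j|\ge4D$. Hence
\begin{equation}\label{U}
U\ge D|\xi|-4nD^2,\qquad\Re\Theta\le-\tfrac14U\sin\delta+nD^2 .
\end{equation}

Next, $\chi(th_j\xi_j)\le1+U$, as one sees by treating $|\xi_j|\le1$ and $|\xi_j|>1$ separately. Also $1+|\xi|\le C(1+U)$ by \eqref{U}. Each $t$-derivative of $\Theta$ produces a factor $h_j$ and at most one further power of $\xi$. So \eqref{chi} and the bounds on the derivatives of $b$ give
\[
\big|\partial_t^k\partial_\xi^\kappa\Theta\big|\le Ch^k(1+U)^{k+3},\qquad k+|\kappa|\ge1 .
\]
By the chain rule, $|\partial_t^k\partial_\xi^\kappa\Phi_t|$ is at most $Ch^k\e^{\Re\Theta}$ times a fixed power of $1+U$. The lemma now follows from \eqref{U}, with $c=\frac18D\sin\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
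For large $N_*$ we have $\Re(N_j+\mu_j)>0$. Suppose first that every $\eps_j\Im a_j$ is positive. Then $\vartheta=0$, $\eta_j=-\Im\omega_j$ are admissible data, so we may put $u_j=x_j-\omega_j$ in \eqref{S} with $x_j$ real. We have $u_{j-1}-u_j=a_j+x_{j-1}-x_j$ and
\[
N_ju_j-y_j(\e^{u_j}-1)=(y_j-N_j-\mu_j-N_j\omega_j)-(N_j+\mu_j)\phi(x_j)-\mu_jx_j .
\]
Writing $(\e^u-1)^{-1}=\beta(u)/u$ and using \eqref{Cauchy}, we obtain the exact formula $S_\eps=P\Lambda[\Phi_1]$. By Taylor's theorem, for $m\ge1$,
\[
\Phi_1-\sum_{k=0}^{m-1}Q_kG=\frac1{(m-1)!}\int_0^1(1-t)^{m-1}\partial_t^m\Phi_t\id t .
\]
By Lemma \ref{saddle}, the $\xi$-derivatives of the right-hand side are $\bigO(h^m\e^{-c|\xi|})$. Lemma \ref{poles} then gives \eqref{localexp}. The same two lemmas, applied to $\Phi_1$ and to $Q_kG$, give the case $m=0$ and the bounds on the $A_k$.

If some $\Im a_j$ vanish, a small perturbation of the above data is still admissible, so $S_\eps$ is analytic near $y$. The quantities $P$, $A_k$ and $w$ are continuous in $\omega$, and the constants do not depend on $\omega$. The estimate therefore extends to this case by continuity.
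\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
We first justify \eqref{cK}. The function $\mathbf 1_{K,s}$ is the product of the functions $\mathbf 1_{\{j\},s_j}$, $j\in K$. Wherever $s$ differs from $s^K$, substitute $\mathbf 1_{\{j\},s_j}=1-\mathbf 1_{\{j\},-s_j}$. This writes $\mathbf 1_{K,s}$ as $\pm\mathbf 1_{K,s^K}$ plus an integer combination of indicators on proper subsets of $K$. By induction on $|K|$, every $\mathbf 1_{K,s}$ is an integer combination of the $2^n$ functions $\mathbf 1_{K',s^{K'}}$. These functions therefore span, and so form a basis of, the functions on $\{\pm1\}^n$.

Evaluate \eqref{cK} at $\eps'$, multiply by $S_{\eps'}(y;N)$ and sum over $\eps'$. By \eqref{sumrule},
\begin{equation}\label{decomp}
S_\eps(y;N)=\sum_Kc_K\,S_{s^K}(y^K;N^K).
\end{equation}
For $K\ne\emptyset$ we have $|\arg N^K_l|\le\frac\pi2-\delta$ and $|N^K_l|\ge\Re N_l^K\ge N_*\sin\delta$. The arguments of the $y^K_l$ lie between the extreme values of $\arg y_j$. Hence
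\[
|\Im a^K_1|\le\tfrac{3\pi}2+\tfrac\pi2-\delta,\qquad|\Im a^K_l|<\pi+\pi-2\delta\quad(l\ge2).
\]
By construction $s^K$ is adapted to $\omega^K$. So Theorem \ref{local}, with $\mu=0$, applies to each such term of \eqref{decomp}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{transition}]
Take $\omega=0$ in Theorem \ref{local}. Every $\eps$ is then adapted, $P=w=1$ and $A_0=\Psi_\eps(\mu;N)$. It remains to simplify $A_1$.

For a polynomial $Q$, the number $\Lambda[QG]$ is a constant times the integral of $QGH$, where $H=\prod_j(x_{j-1}-x_j)^{-1}$. The paths are horizontal lines with $\eps_j\Im(x_{j-1}-x_j)>0$. This follows from \eqref{Cauchy} on shifting the paths and letting $\omega\to0$. Since $\sum_jx_j^2\partial_jH=-H\sum_j(x_{j-1}+x_j)$, we have
\[
\sum_j\partial_j\big(x_j^2GH\big)=\Big(x_n-\sum_j\big(N_jx_j^3+\mu_jx_j^2\big)\Big)GH .
\]
The left-hand side integrates to zero. Using this in \eqref{Q1}, with $\beta'(0)=-\frac12$, gives $A_1=\frac13\Lambda\big[(x_n-\sum_j\mu_jx_j^2)G\big]$. Now \eqref{twoterm} follows from \eqref{A0}.
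\end{proof}

\begin{proof}[Proof of Corollary \ref{bridge}]
We have $y_j=(N_j+\mu_j)\e^\Omega$. Apply Theorem \ref{local} with $m=1$ and all $\omega_j=\Omega$, so that $a=(\Omega,0,\ldots,0)$. Split $\Omega\Lambda[G]=\Lambda[(\Omega-x_1)G]+\Lambda[x_1G]$. In the first term the first pole in \eqref{Cauchy} cancels, and the value is $-\im\Pi_\eps/\sqrt{2\pi N_\Sigma}$. The second term is $\bigO(hw)=\bigO(N_*^{-1})$ by Lemma \ref{poles}. Also $|\Omega|hw\le N_*^{-1}$. Hence
\[
\Omega S_\eps=-\im P\left(\frac{\Pi_\eps}{\sqrt{2\pi N_\Sigma}}+\bigO(N_*^{-1})\right).
\]
The same formula holds for the level one multiplier with parameters $\sigma_\Sigma$ and $N_\Sigma$, with $\Pi_\eps$ replaced by $1$. It has the same $P$, because $\sum_j\mu_j=0$. Since $\Pi_\eps=\bigO(1)$ and $N_\Sigma=\bigO(N_*)$, division gives \eqref{ratio}. To reach $z=0$, let $\Re\Omega\to-\infty$ with $\Im\Omega=-\pi$. Both hyperterminants tend to their values at the origin by dominated convergence.
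\end{proof}

\subsection{The numerical error bound}

\begin{theorem}\label{explicit}
Let $n\ge1$, let $N_1,\ldots,N_n\ge20$ be real, and let $y_j=N_j\e^{\omega_j}$ with $0\le\eps_j\Im a_j\le\pi$. Then, with $E$ and $A_0$ formed with $\mu=0$,
\[
\left|\frac{\e^{\omega_n/2}}E\,S_\eps(y;N)-A_0\right|\le\exp\bigg(\frac65\sum_{j=1}^n\frac1{N_j}\bigg)\sum_{j=1}^n\frac1{\sqrt{N_j}} .
\]
\end{theorem}

This is an absolute bound, and is most useful near the transition. If $y\in\mathcal D$ and $|\arg y_j|\le\pi$, it applies to every term of \eqref{decomp}. The right-hand side does not increase on passing from $N$ to $N^K$.

\begin{proof}
By continuity we may assume that all $\eps_j\Im a_j>0$. Euler's beta integral gives
\[
\frac{\im\eps_j}{\e^u-1}=\e^{-u/2}\int_\R\frac{\e^{\im pu}}{1+\e^{-2\pi\eps_jp}}\id p,\qquad0<\eps_j\Im u<2\pi .
\]
Insert this in \eqref{S} with $u_j=x_j-\omega_j$. The factors $\e^{-u/2}$ telescope to $\e^{(x_n-\omega_n)/2}$, and Fubini's theorem gives
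\begin{equation}\label{MB}
\frac{\e^{\omega_n/2}}E\,S_\eps=\int_{\R^n}\prod_{j=1}^n\widehat g_j(p_j-p_{j+1})\,m_j(p_j)\id p,\qquad
m_j(p)=\frac{\e^{\im a_jp}}{1+\e^{-2\pi\eps_jp}} .
\end{equation}
Here $g_j(x)=\e^{-N_j\phi(x)}$ for $j<n$, and $g_n(x)=\e^{-N_n\phi(x)+x/2}$. Let $m_j^0(p)$ equal $\e^{\im a_jp}$ when $\eps_jp>0$, and $0$ otherwise. Then $A_0$ is the integral \eqref{MB} with $\gamma_{N_j}$ and $m_j^0$ in place of $\widehat g_j$ and $m_j$. Both $|m_j|$ and $|m^0_j|$ are at most $1$.

Fix $j$, and write $\nu=N_j$, $X=\nu r$ and $\zeta=\nu(1-\im r)$. Then $2\pi\widehat g_j(X)$ equals $\e^\nu\nu^{-\zeta}\Gamma(\zeta)$ for $j<n$, and $\e^\nu\nu^{-\zeta-1/2}\Gamma(\zeta+\frac12)$ for $j=n$. Binet's formula \cite[\S5.9]{DLMF} states that
\[
\Gamma(\zeta)=\sqrt{2\pi}\,\zeta^{\zeta-1/2}\e^{-\zeta+J(\zeta)},\qquad
J(\zeta)=\int_0^\infty\e^{-\zeta t}\sum_{k\ge1}\frac2{t^2+4\pi^2k^2}\id t .
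\]
The sum lies in $(0,\frac1{12}]$, so $|J(\zeta)|$ and $|J(2\zeta)-J(\zeta)|$ are at most $1/(12\nu)$. Using the duplication formula when $j=n$, we find that $\widehat g_j(X)=(2\pi\nu)^{-1/2}\e^V$, where
\[
V=\nu\ell(r)+\begin{cases}J(\zeta)-\frac12\ln(1-\im r),&j<n,\\J(2\zeta)-J(\zeta),&j=n,\end{cases}
\qquad\ell(r)=(1-\im r)\ln(1-\im r)+\im r .
\]
We have $\ell(0)=\ell'(0)=0$, $\ell''=-(1-\im r)^{-1}$ and $\Re\ell'=-\arctan r$. Hence $|\ell+\frac12r^2|\le\frac16|r|^3$ and $\Re\ell\le-\frac12\ln(1+r^2)$. It follows that
\[
\big|V+\tfrac12\nu r^2\big|\le\frac{\nu|r|^3}6+\frac{|r|}2+\frac1{12\nu},\qquad
\max\big(|\e^V|,\e^{-\nu r^2/2}\big)\le\e^{1/(12\nu)}(1+r^2)^{-\nu/2}.
\]
The integrals of $|r|^3$ and $|r|$ against $(1+r^2)^{-\nu/2}$ are $4/((\nu-2)(\nu-4))$ and $2/(\nu-2)$. The integral of $1$ is $\sqrt\pi\,\Gamma(\frac{\nu-1}2)/\Gamma(\frac\nu2)$, which is at most $\sqrt{2\pi/(\nu-2)}$ by the log-convexity of $\Gamma$. We now use $|\e^V-\e^{V'}|\le|V-V'|\max(|\e^V|,|\e^{V'}|)$. For $\nu\ge20$ this gives
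\begin{gather*}
\|\widehat g_j\|_{L^1}\le\e^{1/(12\nu)}\sqrt{\frac\nu{\nu-2}}\le\e^{6/(5\nu)},\\
\sqrt\nu\,\|\widehat g_j-\gamma_\nu\|_{L^1}\le\e^{1/(12\nu)}\left(\frac1{\sqrt{2\pi}}\left(\frac{2\nu^2}{3(\nu-2)(\nu-4)}+\frac\nu{\nu-2}\right)+\frac1{12\sqrt{\nu-2}}\right)<0.84 .
\end{gather*}
For the last inequality, note that the middle expression decreases with $\nu$ and is less than $0.836$ at $\nu=20$.

Replace the $\widehat g_j$ in \eqref{MB} by the $\gamma_{N_j}$, one at a time. The total error is at most
\[
0.84\exp\Big(\tfrac65\sum_jN_j^{-1}\Big)\sum_jN_j^{-1/2}.
\]
Then replace the $m_j$ by the $m^0_j$, one at a time. Under the Gaussian weight, $p_j$ has variance at least $N_j$, so its density is at most $(2\pi N_j)^{-1/2}$. Moreover,
\[
\|m_j-m^0_j\|_{L^1}=\int_0^\infty\frac{2\cosh(q\Im a_j)}{1+\e^{2\pi q}}\id q\le\int_0^\infty\e^{-\pi q}\id q=\frac1\pi .
\]
So the $j$th of these replacements costs less than $0.13N_j^{-1/2}$. Adding the errors completes the proof.
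\end{proof}

\section{Conclusion and discussion}\label{discussion}

The hierarchy anticipated in \cite{HKNO} exists, and its members are the sign probabilities of a Gaussian random walk. They give expansions of every hyperterminant to all orders, however many Stokes and higher-order Stokes phenomena occur together. The proof needs no change of variables to a normal form. After Fourier transformation the poles become multipliers of modulus at most one, wherever they lie, and only a pole-free amplitude has to be expanded.

Our theorems concern hyperterminants. To apply them to a particular function, one still needs its hyperasymptotic expansion and a bound for the remainder, as provided in \cite{OD98a} for linear differential equations. We have not computed the constants in \eqref{main}. Nor have we continued across walls when the singulants do not lie in a half-plane, where a merged singulant $y^K_l$ can vanish.

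\appendix

\section{The smoothing functions}\label{appA}

Isolating the $p_n$-integral in \eqref{Psi} shows that each level is a half-line Gaussian convolution of the previous one:
\[
\Psi_\eps(\mu;N)=\int_{\eps_np>0}\gamma_{N_n}(p-\im\mu_n)\,
\Psi_{\eps_1\ldots\eps_{n-1}}(\mu_1,\ldots,\mu_{n-2},\mu_{n-1}-\im p;N_1,\ldots,N_{n-1})\id p .
\]
The first level is $\Psi_\mp(\mu;N)=\frac12\erfc(\pm\im\mu/\sqrt{2N})$. The function introduced in \cite{HKNO} is
\[
\erfc(x;y;\lambda)=\frac2{\sqrt\pi}\int_x^\infty\e^{-(\tau-y)^2}\erfc(\lambda\tau)\id\tau .
\]
The substitution $\tau=(p+\im\mu_1)/\sqrt{2N_2}$ in the recursion gives
\[
\Psi_{-+}(\mu;N)=\frac14\erfc\left(\frac{\im\mu_1}{\sqrt{2N_2}};\frac{\im(\mu_1+\mu_2)}{\sqrt{2N_2}};\sqrt{\frac{N_2}{N_1}}\right).
\]
This holds for positive $N_j$, and in general by analytic continuation. The other level two branches follow because the $\Psi_\eps$ obey the same marginal rule \eqref{sumrule} as the $S_\eps$.

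\section{The range of the earlier level two approximation}\label{appB}

Here we use the notation of \cite[\S9.1]{HKNO}, in which the indices are $0$ and $1$. Theorem 9.3 of that paper writes the normalised $F^{(2)}$ as the sum of a multiple of $F^{(1)}$, a term $-\pi^2Y$ and a remainder $R^{(1)}$, where
\[
Y=\erfc\Big(d_1\alpha_0(z)\sqrt{\tfrac12N_1};\,d_1\alpha_0(\zeta_1)\sqrt{\tfrac12N_1};\,d_1^{-1}\sqrt{N_0/N_1}\Big).
\]
It asserts that $R^{(1)}=\bigO(\mathcal EN_1^{-1/2})$, where $\mathcal E$ is $|Y|$ plus two further terms. We show that this is not true throughout the stated range.

Take $N_0=N_1=N>0$, $\sigma_0=1$, $\sigma_1=\e^{\im\nu}$ and $z=N\e^{\im(\pi-\theta)}$, with small fixed $\theta>\nu>0$. The hypotheses of that theorem are satisfied. Let
\[
A(\omega)=\sqrt{2\phi(\omega)}=\omega+\tfrac16\omega^2+\tfrac1{36}\omega^3+\cdots .
\]
Then $\alpha_0(z)=\im A(-\im\theta)$, $\alpha_0(\zeta_1)=\im A(-\im\nu)$, $\frac12\alpha_1^2(z)=-\phi(\im\nu-\im\theta)$ and $d_1=1+\frac13\im\nu+\bigO(\nu^2)$. Hence
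\begin{align*}
r=\tfrac12\alpha_1^2(z)-\tfrac12d_1^2\big(\alpha_0(z)-\alpha_0(\zeta_1)\big)^2
&=\im\nu\big(A+\tfrac23\phi-\phi'\big)(-\im\theta)+\bigO(\nu^2)\\
&=\tfrac1{36}\nu\theta^3+\bigO(\nu\theta^4+\nu^2).
\end{align*}
Fix $\theta$, and then $\nu$, so small that $\Re r>-2\ln\cos\frac\nu2$.

Put $E=\exp\big(N\phi(-\im\theta)+N\phi(\im\nu-\im\theta)\big)$. By \cite[Theorem B.3]{HKNO}, $|Y|$ is asymptotic to a positive constant times $|E|\e^{N\Re r}/N$. By Theorem \ref{local}, the normalised $F^{(2)}$ is $\bigO(|E|)$. The exponential belonging to the merged singulant $\sigma_0+\sigma_1$ is $E\cos^{-2N}\frac\nu2$. So the normalised $F^{(1)}$ and the other two terms of $\mathcal E$ are $\bigO(|E|\cos^{-2N}\frac\nu2)$. The coefficient of that $F^{(1)}$ is bounded, by \cite[Theorem 9.2]{HKNO}.

All these quantities are exponentially smaller than $Y$. Therefore $|R^{(1)}|/\mathcal E\to\pi^2$ as $N\to\infty$, which contradicts the asserted estimate. The cause is the factor $\e^{Nr}$. It tends to $1$ in the transition region and equals $1$ in the exactly collinear case, so the example does not affect the conclusions of \cite{HKNO} there. In \eqref{leading}, each term carries its exact exponential.

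\end{document}
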